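\documentclass[11pt,a4paper]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsthm,hyperref}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\SS{\mathbb{S}}
\def\OO{\mathcal{O}}
\def\tmf{\mathsf{tmf}}
\def\Tmf{\mathsf{Tmf}}
\def\TMF{\mathsf{TMF}}
\def\Mbar{\overline{\mathcal{M}}_{\mathrm{ell}}}
\def\ra{\rightarrow}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\eu{\mathrm{eu}}

\begin{document}
\title[Measuring wild ramification]{Measuring wild ramification for topological modular forms with level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
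H\"oning and Richter detect wild ramification of commutative ring spectra with the Tate construction, and they show that $\tmf(n)^{tGL_2(\Z/n\Z)}$ is non-trivial for many $n$. We determine this spectrum as a pullback and calculate its homotopy groups for every $n \geq 2$. The answer consists of the cohomology of $SL_2(\Z/n\Z)$, a $96$-periodic pattern that comes from the levels two and three, and Tate cohomology with coefficients in modular forms of weight one. The last contribution is absent for the connective cover of $\Tmf(n)$. For $\tmf(n)$ it can be arbitrarily large.
\end{abstract}
\maketitle

\section{Introduction}

Let $K \subset L$ be a Galois extension of number fields with group $G$. The Tate cohomology of $G$ with coefficients in $\OO_L$ vanishes exactly if the extension is at most tamely ramified, and in that case Noether's theorem \cite{noe} provides local normal bases. Otherwise these cohomology groups are finite invariants that measure how wild the ramification is.

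For a commutative ring spectrum $B$ with an action of a finite group $G$, the corresponding invariant is the Tate construction $B^{tG}$. It is trivial for faithful Galois extensions \cite[Proposition 6.3.3]{rognes}. Following a suggestion of Rognes, H\"oning and Richter \cite{hr} take its non-triviality as the mark of wild ramification.

Topological modular forms with a full level structure provide a family of examples, with $G = GL_2(\Z/n\Z)$. Mathew and Meier show that $\TMF(n)^{tG}$ and $\Tmf(n)^{tG}$ are trivial \cite[Theorems 7.6 and 7.11]{mm}. The connective spectrum $\tmf(n)$, which Meier constructs in \cite{meier}, behaves differently. Building on work of Stojanoska \cite{st}, H\"oning and Richter prove
\[ \tmf(2)^{tGL_2(\Z/2\Z)} \simeq \bigvee_{i \in \Z} \Sigma^{12i} H\Z/3\Z, \]
and they show that $\tmf(n)^{tG}$ is non-trivial if $n$ is odd or a power of two \cite[Theorems 3.13 and 3.14]{hr}. (Our numbering follows the first arXiv version.) Their study of the norm on $\pi_0$ leads to the criterion that $\tmf(n)^{tG}$ is trivial if and only if $|SL_2(\Z/n\Z)|$ is a unit in $\Z[\frac1n]$, and we do not claim this criterion as new. They leave the homotopy type for general $n$ open, and we know of no later calculation.

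We describe this spectrum for all $n$. The key point is that above degree two the Tate construction does not depend on the level. Locally at a prime $p \nmid n$ we obtain a pullback square of $E_\infty$-ring spectra
\[ \xymatrix{
\tmf(n)^{tG} \ar[r] \ar[d] & (\tau_{\leq 2}\tmf(n))^{tG} \ar[d] \\
T \ar[r] & P
} \]
whose bottom row depends only on $p$ and is trivial for $p \geq 5$ (Theorem \ref{thm:pullback}). At the prime three, $T$ is the spectrum of H\"oning and Richter. At the prime two it is $\tmf(3)^{tGL_2(\Z/3\Z)}$. We calculate its homotopy groups in Theorem \ref{thm:three}; they are $32$-periodic.

Our main result, Theorem \ref{thm:main}, gives all homotopy groups of $\tmf(n)^{tG}$ for all $n \geq 2$, with no extension problems left. It also covers the connective cover $\tau_{\geq 0}\Tmf(n)$, which differs from $\tmf(n)$ in $\pi_1$. For the connective cover the answer is a closed formula in the prime divisors of $n$. For instance, if $n$ is a power of a prime $q \geq 5$, then
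\[ \pi_i(\tau_{\geq 0}\Tmf(n))^{tG} \cong \begin{cases}
\Z/\bigl(\frac{q^2-1}{24}\gcd(24,j)\bigr), & i = 4j, \\
\Z/2, & i \equiv 1,2,5,6,10,17,18,22 \bmod 32, \\
0, & \text{otherwise.} \end{cases} \]
The two models have the same Tate construction if $n$ is even or $n \leq 11$. For the remaining $n$ the formula for $\tmf(n)$ involves in addition the Tate cohomology of $G$ with coefficients in forms of weight one. We do not evaluate these groups level by level, but we show that they cannot be omitted: for a prime $q \equiv 7 \bmod 8$ the rank of $\pi_{-1}\tmf(q)^{tG}$ is at least $(h-1)/2$, where $h$ is the class number of $\Q(\sqrt{-q})$ (Proposition \ref{prop:class}). We also find that $\tmf(n)^{tG}$ is a generalized Eilenberg-MacLane spectrum exactly if $n$ is a power of two or a multiple of six.

Two of our tools have precedents. Tameness at the cusps is the reason for the vanishing results in \cite{st} and \cite{mm}. The method of reading off a connective Tate spectral sequence from a non-connective one that converges to zero is taken from \cite{hr}. The differentials that we feed into it are the known ones for $\TMF$.

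\section{Changing the level}

\subsection{Two connective models}

Throughout, $n \geq 2$. We write $G_n = GL_2(\Z/n\Z)$, $S_n = SL_2(\Z/n\Z)$ and $\Lambda_n = \Z[\frac1n,\zeta_n]$, on which $G_n$ acts through the determinant. Let $X_n$ be the compactified moduli stack of elliptic curves with level $n$-structure over $\Z[\frac1n]$.

We use the following facts from \cite{dr} and \cite[Chapter 10]{km}. The stack $X_n$ is smooth, it is finite over $\Mbar[\frac1n]$, and it is a $G_n$-torsor away from the cusps. For $n \geq 3$ it is a scheme. The inertia group in $G_n$ of a geometric point is then the automorphism group of the corresponding elliptic curve or, at a cusp, a conjugate of the group of matrices $\pm\left(\begin{smallmatrix} 1 & * \\ 0 & 1 \end{smallmatrix}\right)$. We have $H^0(X_n;\OO) = \Lambda_n$ and $H^1(X_n;\omega^t) = 0$ for $t \geq 2$. For $n = 2,3$ this vanishing holds for all $t \geq 0$.

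Hill and Lawson \cite{hl} construct a sheaf $\OO^{\mathrm{top}}$ of $E_\infty$-ring spectra on the log-\'etale site of $\Mbar$. Its sections over $X_n$ are $\Tmf(n)$, and
\[ \pi_{2t}\Tmf(n) \cong H^0(X_n;\omega^t), \qquad \pi_{2t-1}\Tmf(n) \cong H^1(X_n;\omega^t). \]
We abbreviate the groups of weight one by
\[ V_n = H^0(X_n;\omega), \qquad W_n = H^1(X_n;\omega). \]
The central element $-1 \in G_n$ acts on both by $-1$. Their Tate cohomology is therefore killed by $2$, and it vanishes if $n$ is even. By Serre duality, $W_n$ is fiberwise dual to the cusp forms of weight one. For $n \geq 3$ the degree of $\omega$ is $\frac{n}{12}$ times the number of cusps, so $W_n = 0$ for $n \leq 11$.

Meier's spectrum $\tmf(n)$ is the pullback of $\tau_{\geq 0}\Tmf(n) \ra \tau_{[0,1]}\Tmf(n)$ along a section $H\Lambda_n \ra \tau_{[0,1]}\Tmf(n)$. This section is unique up to contractible choice \cite[\S 2.1]{meier}. Hence $\tmf(n) \ra \tau_{\geq 0}\Tmf(n)$ is a $G_n$-equivariant map of $E_\infty$-ring spectra, and its cofiber is $\Sigma HW_n$.

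If $Z$ is a bounded below spectrum with an action of a finite group $G$, then $Z^{tG}$ is the limit of the spectra $(\tau_{\leq t}Z)^{tG}$ \cite[Lemma I.2.6]{ns}. So $Z^{tG} \simeq *$ if all $\pi_tZ$ have trivial Tate cohomology. It follows that $Z^{tG} \simeq \prod_{p \mid |G|} (Z_{(p)})^{tG}$. We can therefore work one prime at a time, and the primes dividing $n$ do not contribute.

For a normal subgroup $K$ of $G$ the norm factors as $(Z_{hK})_{hG/K} \ra (Z^{hK})_{hG/K} \ra Z^{hG}$. This gives a natural map
\begin{equation} \label{eq:quot}
Z^{tG} \ra (Z^{hK})^{tG/K}
\end{equation}
under $Z^{hG}$, which is an equivalence if $Z^{tK} \simeq *$. In the language of \cite{gm} it is induced by $\widetilde{E}G \ra \widetilde{E}(G/K)$, so it is a map of $E_\infty$-ring spectra if $Z$ is one.

\subsection{Tate cohomology in weight zero}

The following is standard.

\begin{lem} \label{lem:zero}
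Localize at a prime $p \nmid n$.
\begin{enumerate}
\item There is a $\theta \in \Lambda_n$ such that multiplication by $\theta$, followed by the transfer, is an isomorphism $\hat{H}^*(S_n;\Z_{(p)}) \ra \hat{H}^*(G_n;\Lambda_n)$.
\item If $M$ is a $\Lambda_n$-module with a semilinear $G_n$-action, then $\Lambda_n \otimes \hat{H}^*(G_n;M) \cong \hat{H}^*(S_n;M)$.
\item If $n$ is a power of a prime $q$, then the rings $\hat{H}^*(S_n;\Z_{(p)})$ and $\hat{H}^*(G_n;\Lambda_n)$ are both isomorphic to $\Z_{(p)}/(q^2-1)[k^{\pm1}]$ with $|k| = 4$.
\end{enumerate}
\end{lem}
\begin{proof}
The extension $\Z_{(p)} \ra \Lambda_n$ is Galois with group $G_n/S_n$. By Noether's theorem it has a normal basis generator $\theta$. Further, $\Lambda_n \otimes M$, with the trivial action on the first factor, is induced from the $S_n$-module $M$. Shapiro's lemma gives (1) and (2).

In (3), $S_n \ra SL_2(\F_q)$ is a $p$-local cohomology isomorphism. The Sylow $p$-subgroups are cyclic or generalized quaternion, and the $p$-period divides four \cite[VI.9]{brown}. The groups $\hat{H}^{\pm1}$ vanish. So does $\hat{H}^2$, because $S_n$ is generated by elements of $q$-power order. This gives the first ring. A generator of $\hat{H}^4(G_n;\Lambda_n)$ becomes a unit after the faithfully flat extension in (2), so it is a unit.
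\end{proof}

We set
\[ h_i(n) = \hat{H}^{-i}(S_n;\Z[\tfrac1n]). \]
Then $h_0(n) = \Z[\frac1n]/|S_n|$. The group $S_n$ is the product of the groups $S_{q^a}$ for the primary factors $q^a$ of $n$. For $i \neq 0$, the K\"unneth theorem and Tate duality therefore give
\begin{equation} \label{eq:kuenneth}
h_i(n) \cong \bigoplus_{I} \Bigl(\Z[\tfrac1n] \big/ \gcd_{q \in I}(q^2-1)\Bigr)^{c_{|I|,|i|}}, \qquad \sum_i c_{s,i}\,x^i = \frac{x^{3s+1}(1+x)^{s-1}}{(1-x^4)^s},
\end{equation}
where $I$ runs through the non-empty sets of prime divisors of $n$. In particular $h_i(n) = 0$ for $1 \leq |i| \leq 3$.

\subsection{Tame ramification at the cusps}

Let $U'_n$ and $U''_n$ be the open substacks of $X_n$ on which $c_4$, respectively $\Delta$, is invertible. They cover $X_n$. If $U_n$ is one of them or their intersection, then $U_n$ is affine for $n \geq 3$ and a $\mu_2$-gerbe over an affine $\Z[\frac12]$-scheme for $n = 2$. Thus $\OO^{\mathrm{top}}(U_n)$ has even homotopy groups $\Gamma(U_n;\omega^t)$.

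For $0 \leq a \leq b \leq \infty$, with $a$ even and $b$ even or infinite, we define $C_n[a,b]$ as the pullback of
\[ \tau_{[a,b]}\OO^{\mathrm{top}}(U'_n) \ra \tau_{[a,b]}\OO^{\mathrm{top}}(U'_n \cap U''_n) \leftarrow \tau_{[a,b]}\OO^{\mathrm{top}}(U''_n). \]
Its homotopy groups are $H^0(X_n;\omega^t)$ in degree $2t$ and $H^1(X_n;\omega^t)$ in degree $2t-1$, for $a \leq 2t \leq b$. In particular $C_n[a,\infty] \simeq \tau_{\geq a-1}\Tmf(n)$. For $a = 0$ we get $E_\infty$-ring spectra.

\begin{prop} \label{prop:level}
Let $N$ be a multiple of $n$, let $K$ be the kernel of $G_N \ra G_n$, and localize at a prime $p \nmid N$.
\begin{enumerate}
\item We have $C_N[a,b]^{tH} \simeq *$ for every subgroup $H$ of $K$. If $p \geq 5$, this also holds for $H = G_N$.
\item The map $C_n[a,b] \ra C_N[a,b]^{hK}$ is an equivalence.
\end{enumerate}
Hence \eqref{eq:quot} is an equivalence $C_N[a,b]^{tG_N} \simeq C_n[a,b]^{tG_n}$. It is compatible with the maps from the common homotopy fixed points and with changing $a$ and $b$.
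\end{prop}
\begin{proof}
The case $N = 2$ is clear, so let $N \geq 3$. We first check that all inertia groups in $H$ have order prime to $p$. The inertia groups in $G_N$ have order $2N$ or an order dividing $24$, and this settles $p \geq 5$. If $n \geq 3$, then an automorphism of an elliptic curve that fixes the $n$-torsion is trivial, and a matrix $\pm\left(\begin{smallmatrix} 1 & * \\ 0 & 1 \end{smallmatrix}\right)$ in $K$ has the sign $+$. So the orders of the inertia groups in $K$ divide $N$. If $n = 2$, then they divide $2N$, and $p$ is odd.

Let $B = \Gamma(U_N;\OO)_{(p)}$ and let $\mathfrak{m} \subset B$ be a maximal ideal, with decomposition group $H_{\mathfrak{m}}$ and inertia group $I$. Choose $\bar{x} \in B/\mathfrak{m}$ with non-zero trace under $H_{\mathfrak{m}}/I$, and lift it to an $x \in B$ that lies in all other conjugates of $\mathfrak{m}$. Then the $H$-trace of $x$ reduces to $|I|\,tr(\bar{x}) \neq 0$. The image of the trace is an ideal of $B^H$, so the trace is surjective.

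The groups $\hat{H}^*(H;\Gamma(U_N;\omega^t)_{(p)})$ are modules over $\hat{H}^0(H;B) = 0$, so they vanish. This proves (1), and it shows that the homotopy fixed point spectral sequence of $\tau_{[a,b]}\OO^{\mathrm{top}}(U_N)$ for $K$ is concentrated on the zero line. A $K$-invariant section of $\omega^t$ descends to $U_n$ away from the cusps. It extends over the cusps, because $U_n$ is normal and $U_N \ra U_n$ is finite and surjective. This proves (2).
\end{proof}

\subsection{A pullback square}

\begin{defn}
Let $p$ be a prime. We set $m = 3$ if $p = 2$ and $m = 2$ if $p = 3$, and we define
\[ T = \tmf(m)^{tG_m}, \qquad P = (\tau_{\leq 2}\tmf(m))^{tG_m}, \qquad A = (H\Lambda_m)^{tG_m}. \]
These spectra are $p$-local. For $p \geq 5$ we set $T = P = A = *$. We denote the fiber of $P \ra A$ by $D$.
\end{defn}

We have $C_m[0,b] \simeq \tau_{\leq b}\tmf(m)$. If $p \nmid n$, we can apply Proposition \ref{prop:level} twice with $N = mn$, and we obtain $p$-local identifications
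\begin{equation} \label{eq:ident}
C_n[0,\infty]^{tG_n} \simeq T, \quad C_n[0,2]^{tG_n} \simeq P, \quad C_n[0,0]^{tG_n} \simeq A, \quad C_n[2,2]^{tG_n} \simeq D.
\end{equation}
For $p \geq 5$ they hold by part (1) of the proposition.

\begin{thm} \label{thm:pullback}
Let $R$ be $\tmf(n)$ or $\tau_{\geq 0}\Tmf(n)$, localized at a prime $p \nmid n$. There is a pullback square of $E_\infty$-ring spectra
\[ \xymatrix{
R^{tG_n} \ar[r] \ar[d] & (\tau_{\leq 2}R)^{tG_n} \ar[d] \\
T \ar[r] & P.
} \]
If $p$ is odd or $R = \tau_{\geq 0}\Tmf(n)$, then the right column can be replaced by $(H\Lambda_n)^{tG_n} \ra A$.
\end{thm}
\begin{proof}
As $R$ is connective, there are compatible equivariant $E_\infty$-maps $\tau_{\leq b}R \ra C_n[0,b]$. The fibers of $R \ra \tau_{\leq 2}R$ and of $C_n[0,\infty] \ra C_n[0,2]$ are both $\tau_{\geq 3}\Tmf(n)$. So these maps form a pullback square, and we apply $(-)^{tG_n}$ and \eqref{eq:ident}.

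For $R = \tau_{\geq 0}\Tmf(n)$, the fibers of $R \ra H\Lambda_n$ and of $C_n[0,\infty] \ra C_n[0,0]$ agree as well. At odd primes $(HW_n)^{tG_n}$ is trivial, so the two models have the same Tate construction.
\end{proof}

\section{Calculating the Tate construction for small levels}

\subsection{The periodic spectral sequence at level three} \label{subsec:periodic}

In this subsection and the next we localize at two and write $G = G_3$. The homotopy fixed point spectral sequence of $\TMF(3)$ is the descent spectral sequence of $\TMF$, with
\[ E_2^{s,2t} = H^s(G;\pi_{2t}\TMF(3)) \cong H^s(\mathcal{M}_{\mathrm{ell}};\omega^t). \]
We call $t$ the \emph{weight}. This spectral sequence is known. It was calculated by Hopkins and Mahowald and by Bauer \cite[\S\S 7, 8]{bauer}; see also \cite{cdvn,iklrz}, and \cite{bg,dkllw} for the $K(2)$-local version. We recall the result in the form that we need.

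The cohomology of the Weierstrass Hopf algebroid contains the following classes.
\[ \begin{array}{c|ccccccc}
 & \eta & \nu & \mu & \epsilon & \kappa & g & \Delta \\ \hline
(s,t) & (1,1) & (1,2) & (1,3) & (2,5) & (2,8) & (4,12) & (0,12)
\end{array} \]
Here $\eta$ and $\mu$ are the Bocksteins of $a_1$ and $a_1^3$, where $a_1$ is the Hasse invariant. The class $\eta$ detects the Hopf map. Multiplication by $g$ is bijective on $E_2^{s,*}$ for $s \geq 1$. The ring $E_2[g^{-1}]$ is the direct sum of the cyclic groups generated by the monomials $xg^l\Delta^b$, where $l,b \in \Z$ and $x$ is one of
\begin{equation} \label{eq:list}
1, \quad \nu, \quad \nu^2, \quad \nu^3, \quad \epsilon, \quad \kappa, \quad \eta\kappa, \quad \nu\kappa, \quad \eta^a \ (a \geq 1), \quad \mu\eta^a \ (a \geq 0).
\end{equation}
These groups have order $8$ for $x = 1$, order $4$ for $x = \nu$, and order $2$ otherwise. Among the relations are $\eta\epsilon = \nu^3$ and $\nu^2\kappa = 4g$.

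The classes $\eta,\nu,\epsilon,\kappa,g$ and $\Delta^8$ are permanent cycles, and $d_3$ is determined by $d_3(\mu) = \eta^4$ and $d_3(\Delta) = 0$. After inverting $g$, the longer differentials are as follows, up to odd multiples and powers of $g$.
\[ \begin{array}{c|l|l|c}
r & \text{differential} & \text{condition} & \\ \hline
5 & \Delta^b \mapsto b\,g\nu\Delta^{b-1} & b \not\equiv 0 \bmod 4 & \\
5 & x\Delta^b \mapsto g\nu x\Delta^{b-1}, \quad x = \nu,\nu^2,\kappa & b \text{ odd} & \\
5 & \nu\kappa\Delta^b \mapsto 4g^2\Delta^{b-1} & b \text{ odd} & \star \\
7 & \frac{4}{\gcd(4,b)}\Delta^b \mapsto g\eta^3\Delta^{b-1} & b \not\equiv 0 \bmod 8 & \\
9 & \eta\Delta^b \mapsto g^2\epsilon\Delta^{b-2} & b \equiv 2,3 \bmod 4 & \\
9 & \epsilon\Delta^b \mapsto g^2\eta\kappa\Delta^{b-2} & b \equiv 2,3 \bmod 4 & \\
9 & \eta^2\Delta^b \mapsto g^2\nu^3\Delta^{b-2} & b \equiv 3 \bmod 4 & \\
11 & \kappa\Delta^b \mapsto g^3\eta\Delta^{b-2} & b \equiv 2 \bmod 4 & \star \\
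11 & \eta\kappa\Delta^b \mapsto g^3\eta^2\Delta^{b-2} & b \equiv 2,3 \bmod 4 & \star \\
13 & 2\nu\Delta^b \mapsto g^3\kappa\Delta^{b-3} & b \equiv 3 \bmod 4 & \\
13 & \nu^3\Delta^b \mapsto 2g^4\Delta^{b-3} & b \equiv 3 \bmod 4 & \star \\
23 & \eta^c\Delta^b \mapsto g^6\eta^{c-1}\Delta^{b-5}, \quad c = 1,2,3 & b \equiv c+4 \bmod 8 & \star
\end{array} \]
No class is left after these differentials, in accordance with $\TMF(3)^{tG} \simeq *$. The stars will be used below.

Let $k \in \hat{H}^4(G;\Lambda_3)$ be a unit as in Lemma \ref{lem:zero}. The Tate cohomology of $\pi_*\TMF(3)$ is $k$-periodic and agrees with $E_2$ in positive degrees. Hence $g$ is a unit in it, and the Tate spectral sequence of $\TMF(3)$ is $E_r[g^{-1}]$. In bidegree $(0,0)$ we find the ring $\Z[y]/(8,2y)$ with $y = \eta^{12}g^{-3}\Delta^2$. Its units are the odd integers, so we can normalize $k$ such that $g = k\Delta$. We set $u = k^{-1}$.

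\subsection{The connective spectral sequence at level three}

Let $M_t = \pi_{2t}\tmf(3)$, so that $\pi_{2*}\TMF(3) = M_*[\Delta^{-1}]$.

\begin{lem} \label{lem:e2}
The map $\hat{H}^*(G;M_*) \ra E_2[g^{-1}]$ is injective. Its image is spanned by the monomials $xk^l\Delta^b$ with $x$ in \eqref{eq:list}, $l \in \Z$ and $b \geq 0$.
\end{lem}
\begin{proof}
The classes in \eqref{eq:list} are defined on $\Mbar$, so they lift to $H^*([X_3/G];\omega^t) = H^*(G;M_t)$. Thus all the listed monomials lie in the image.

Let $Q_t$ be the module of sections of $\omega^t$ on the zero scheme of $\Delta$ in $X_3$. For $t \geq 12$ there is an exact sequence
\[ 0 \ra M_{t-12} \xrightarrow{\Delta} M_t \ra Q_t \ra 0. \]
The group $G$ permutes the four cusps transitively, with stabilizer $\{\pm1\} \times \Sigma_3$. The part of $Q_t$ at one cusp is $\Lambda_3[z]/(z^3)$, where $z$ is a cube root of the Tate parameter. The subgroup $C_3$ multiplies $z$ by the cube roots of unity. The quotient $\Sigma_3/C_3$ acts semilinearly on the invariants $\Lambda_3$, and $-1$ acts by $(-1)^t$. Therefore $\hat{H}^s(G;Q_t)$ is $\Z/2$ if $s \equiv t \bmod 2$, and zero otherwise.

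If we restrict to $\{\pm1\}$ and reduce modulo two, then $\eta$ and $\mu$ become $a_1\sigma$ and $a_1^3\sigma$, where $\sigma$ generates $H^1(\{\pm1\};\F_2)$. Since $a_1$ is invertible at the cusps, the classes $\eta^tk^l$ and $\mu\eta^{t-3}k^l$ have non-zero images in $\hat{H}^*(G;Q_t)$. Their degrees $t+4l$ and $t-2+4l$ are pairwise distinct and exhaust all $s \equiv t \bmod 2$. So $\hat{H}^*(G;M_t) \ra \hat{H}^*(G;Q_t)$ is onto for $t \geq 12$. Hence multiplication by $\Delta$ is injective on $\hat{H}^*(G;M_*)$, which is the first claim.

Let $\xi = \sum_b \xi_b\Delta^b$ be a homogeneous element of the image, with each $\xi_b$ in the span of the $xk^l$. Assume that the smallest $b$ with $\xi_b \neq 0$ is negative. Then $\xi_b$ has weight at least $12$, so it is one of the classes $\eta^tk^l$ or $\mu\eta^{t-3}k^l$. The element $\Delta^{-b}\xi$ is a multiple of $\Delta$ in $\hat{H}^*(G;M_*)$, so it maps to zero in $\hat{H}^*(G;Q_t)$. But it has the same image as $\xi_b$, which is a contradiction.
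\end{proof}

\begin{thm} \label{thm:three}
The homotopy groups of $\tmf(3)^{tGL_2(\Z/3\Z)}$ are $32$-periodic. The non-zero ones in degrees $0 \leq i < 32$, and the classes that detect their generators, are
\[ \begin{array}{c|cccccccccccc}
i & 0 & 1 & 2 & 5 & 6 & 8 & 10 & 16 & 17 & 18 & 22 & 24 \\ \hline
\pi_i & \Z/8 & \Z/2 & \Z/2 & \Z/2 & \Z/2 & \Z/2 & \Z/2 & \Z/4 & \Z/2 & \Z/2 & \Z/2 & \Z/2 \\
 & 1 & \eta & \eta^2 & \eta u & \eta^2u & 4u^2 & \eta^2u^2 & 2u^4 & \eta u^4 & \eta^2u^4 & \eta^2u^5 & 4u^6
\end{array} \]
\end{thm}
\begin{proof}
Let $\bar{E}_r$ be the Tate spectral sequence of $\tmf(3)$. By Lemma \ref{lem:e2}, its $d_3$ cancels $\mu\eta^ak^l\Delta^b$ against $\eta^{a+4}k^l\Delta^b$. The elements of \eqref{eq:list} that remain have weights between $0$ and $10$. So $\bar{E}_5$ is exactly the part of $E_5[g^{-1}]$ of non-negative weight.

The differential $d_r$ raises the weight by $(r-1)/2$. By induction on odd $r \geq 5$, the map $\bar{E}_r \ra E_r[g^{-1}]$ is onto in weights $\geq 0$ and bijective in weights $\geq (r-1)/2$. Indeed, every $\bar{d}_r$ ends in the range of bijectivity. The $\bar{d}_r$-cycles are therefore the preimage of the $d_r$-cycles, and the boundaries agree in that range. In smaller weights $\bar{E}_r$ has no boundaries, so the $d_r$-boundaries there are added to the kernel. As $E_{25}[g^{-1}] = 0$, the page $\bar{E}_{25} = \bar{E}_\infty$ is built from the targets in non-negative weight of those differentials that start in negative weight.

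A class $xg^l\Delta^b$ of $E_5[g^{-1}]$ has non-negative weight exactly if $l+b \geq 0$. The differentials with a star raise $l+b$ by one, and the others preserve it. So the survivors are the targets of starred differentials with $l+b = 0$. As $g^{-j}\Delta^j = u^j$, these are
\[ \begin{array}{ll}
4u^j \text{ for even } j, & 2u^j \text{ and } \eta u^j \text{ for } j \equiv 0 \bmod 4, \\
\eta^2u^j \text{ for } j \equiv 0,1 \bmod 4, \qquad & \eta^cu^j \text{ for } c = 0,1,2 \text{ and } j \equiv c \bmod 8.
\end{array} \]
The spectral sequence collapses at a finite stage and hence converges strongly \cite[Theorem 8.2]{boa}. In each total degree only one weight occurs, so there are no extensions.
\end{proof}

\subsection{The universal part}

At the prime three, \cite[Theorem 3.13]{hr} and its proof show that $\pi_*T$ is concentrated in weight zero, where it is the subring $\F_3[u^{\pm3}]$ of $\pi_*A = \F_3[u^{\pm1}]$. In this case $D \simeq *$. At the prime two, Lemma \ref{lem:e2} shows that the part of weight one is spanned by the classes $\eta u^j$. We put
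\[ J = \{ i \in \Z \mid i \equiv 1,2,5,6,10,17,18,22 \bmod 32 \} \]
and collect these results.

\begin{cor} \label{cor:univ}
Let $p$ be $2$ or $3$.
\begin{enumerate}
\item We have $\pi_*A = \Z_{(p)}/24[u^{\pm1}]$ with $|u| = 4$. The map $\pi_{4j}T \ra \pi_{4j}A$ is injective, and its image is generated by $\frac{24}{\gcd(24,j)}u^j$.
\item If $4 \nmid i$, then $\pi_iT$ is $\Z/2$ for $p = 2$ and $i \in J$, and zero otherwise.
\item The group $\pi_iD$ is $\Z/2$ for $p = 2$ and $i \equiv 1 \bmod 4$, and zero otherwise. Hence $\pi_{4j}P \cong \pi_{4j}A$ and $\pi_{4j+1}P \cong \pi_{4j+1}D$, and $P$ has no other homotopy groups. Moreover, $\pi_{4j+1}P = \eta \cdot \pi_{4j}P$, and $\pi_{4j+1}T \ra \pi_{4j+1}P$ is injective.
\end{enumerate}
\end{cor}

\section{Describing the Tate construction for all levels}

\subsection{The classes of weight zero} \label{subsec:zero}

In this subsection we localize at a prime $p \in \{2,3\}$ with $p \nmid n$. We drop the index $n$ from $G_n$, $S_n$, $\Lambda_n$ and $h_i(n)$, and $R$ is either of the two connective models. By Lemma \ref{lem:zero} we can identify $\pi_i(H\Lambda)^{tG}$ with $h_i$. The map $H\Lambda \ra C_n[0,0]$ induces a ring map
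\[ \rho \colon h_* \ra \pi_*A. \]

\begin{lem} \label{lem:rho}
Assume that $n$ is a prime power or that $j \leq 0$. Then $\rho \colon h_{4j} \ra \pi_{4j}A$ is surjective. Moreover, $h_{4j}$ has a decomposition into cyclic groups such that $\rho$ vanishes on all summands except for one of smallest order.
\end{lem}
\begin{proof}
The case $j = 0$ is clear. Otherwise choose a primary factor $n_1 = q^a$ of $n$ for which the $p$-part $p^c$ of $q^2-1$ is minimal. A generator of $H^4(G_{n_1};\Lambda_{n_1})$ is a unit in Tate cohomology, so it maps to a unit in $\pi_*C_{n_1}[0,0]^{tG_{n_1}}$. By Proposition \ref{prop:level}, its inflation $k' \in h_{-4}$ maps to a unit of $\pi_*A$.

Under our assumption, $x = (k')^{-j} \in h_{4j}$ is defined. It is killed by $p^c$, and $\rho(x)$ is a generator, so $x \notin ph_{4j}$. By \eqref{eq:kuenneth}, all cyclic summands of $h_{4j}$ have order at least $p^c$. Hence $x$ is a member of a basis and has order $p^c$. Subtracting multiples of $x$ moves the other basis elements into the kernel of $\rho$ without changing their orders.
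\end{proof}

If $n$ is not a prime power, then $\rho$ behaves in the opposite way in positive degrees. We prove this together with a splitting of the classes of weight zero. Let $Y = \tau_{\leq 1}\SS_{(p)}$, with the trivial action of $S$.

\begin{lem} \label{lem:lift}
There is a map $\phi \colon Y^{tS} \ra (\tau_{\leq 2}R)^{tG}$ with the following properties.
\begin{enumerate}
\item The composite $\pi_iY^{tS} \ra \pi_i(\tau_{\leq 2}R)^{tG} \ra h_i$ is split surjective for all $i$.
\item If $n$ is not a prime power, then $\tau_{\geq 3}Y^{tS} \ra (\tau_{\leq 2}R)^{tG} \ra P$ is nullhomotopic.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to treat $R = \tmf(n)$. In the spectral sequence for $(\tau_{\leq 2}R)^{hS}$, the differential $d_3 \colon \Lambda \ra H^3(S;V_n)$ is a derivation. It vanishes because $\Lambda$ is \'etale over $\Z_{(p)}$. So the element $\theta$ of Lemma \ref{lem:zero} lifts to $\pi_0(\tau_{\leq 2}R)^{hS}$.

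The module $V_n$ is torsion free and $-1 \in S$ acts on it by $-1$, so $V_n^S = 0$. Thus $(\tau_{\leq 2}R)^{hS}$ is $1$-truncated, and the lift of $\theta$ defines an $S$-equivariant map $Y \ra \tau_{\leq 2}R$. We let $\phi$ be the induced map of Tate constructions, followed by the transfer from $S$ to $G$.

For (1) we have to show that $\pi_iY^{tS} \ra \hat{H}^{-i}(S;\Z_{(p)})$ is split surjective. For $p = 3$ this is an isomorphism, so let $p = 2$. For $i = 0$ it is an isomorphism as well, because $H^1(S;\F_2) = H^2(S;\F_2) = 0$. For $i = 1,2$ the target is zero. For $i \leq -1$ we have $\pi_iY^{tS} \cong \pi_iY^{hS}$, and for $i \geq 3$ we have $\pi_iY^{tS} \cong \pi_{i-1}Y_{hS}$.

Let $q^a$ be a primary factor of $n$, and let $2^c \geq 8$ be the $2$-part of $q^2-1$. The mod $2$ homology of $BS_{q^a}$ vanishes in degrees $\equiv 1,2 \bmod 4$. The Atiyah-Hirzebruch spectral sequence therefore gives $Y_{4j-1}(BS_{q^a}) \cong H_{4j-1}(BS_{q^a}) \cong \Z/2^c$ for $j \geq 1$. The generators define a map of $Y$-modules
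\[ Y \wedge \bigvee_{j \geq 1} \Sigma^{4j-1}\SS/2^c \ra Y \wedge BS_{q^a}. \]
It is an equivalence, because it becomes one after applying $H\Z_{(2)} \wedge_Y -$. We also have $\SS/2^c \wedge \SS/2^{c'} \simeq \SS/2^c \vee \Sigma\SS/2^c$ for $2 \leq c \leq c'$.

Consequently $Y \wedge BS_+ \simeq Y \wedge Z$ as $Y$-modules, where $Z$ is a wedge of finite type of a sphere and of Moore spectra. For a sphere, a Moore spectrum and their duals, the map from $Y$-homology to integral homology is split surjective. This gives (1) in the remaining degrees.

For (2) write $n = n_1n_2$ with coprime $n_1,n_2 > 1$, so that $S = S' \times S''$ with $S' = S_{n_1}$ and $S'' = S_{n_2}$. By Proposition \ref{prop:level} we have $C_n[0,2]^{tS''} \simeq *$. The naturality of \eqref{eq:quot} then shows that
\[ Y^{tS} \ra C_n[0,2]^{tS} \ra C_n[0,2]^{tG} \simeq P \]
factors through $Y^{tS} \ra (Y^{hS''})^{tS'}$. The order $|S''|$ is zero in $\pi_0P = \Z_{(p)}/24$, so it kills the identity of $P$. It is therefore enough to show that the homotopy class of $\tau_{\geq 3}Y^{tS} \ra (Y^{hS''})^{tS'}$ is divisible by $|S''|$.

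The spectrum $Y^{hS}$ is $1$-truncated. So for a $3$-connective spectrum $M$ the boundary maps of the two norm sequences induce isomorphisms
\[ [M,Y^{tS}] \cong [M,\Sigma(Y_{hS''})_{hS'}], \qquad [M,(Y^{hS''})^{tS'}] \cong [M,\Sigma(Y^{hS''})_{hS'}]. \]
As $S'$ acts trivially, the map between these groups is induced by the smash product of $BS'_+$ with the norm $Y_{hS''} \ra Y^{hS''}$. The target of this norm is $1$-truncated. Since $H_1(S'';\Z_{(p)}) = 0$, we have $\tau_{\leq 1}Y_{hS''} \simeq Y$ and
\[ [Y_{hS''},Y^{hS''}] \cong \pi_0Y^{hS''} \cong \Z_{(p)}. \]
The norm corresponds to $|S''|$ under this isomorphism, and the claim follows.
\end{proof}

\subsection{The homotopy groups}

Let $e_n(j)$ be the largest divisor of $24/\gcd(24,j)$ that is prime to $n$. For a finite abelian group $h$ and an integer $e$, we obtain $h\langle e \rangle$ from $h$ as follows: for each prime $p \mid e$, we divide the order of one smallest cyclic summand of the $p$-primary part of $h$ by the $p$-part of $e$. With the groups $h_i(n)$ from \eqref{eq:kuenneth} we define
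\[ \gamma_i(n) = \begin{cases}
h_i(n)\langle e_n(j) \rangle, & i = 4j, \text{ and } n \text{ is a prime power or } j \leq 0, \\
h_i(n) \oplus \Z/e_n(j), & i = 4j-1 > 0, \text{ and } n \text{ is not a prime power}, \\
h_i(n), & \text{otherwise.} \end{cases} \]

\begin{thm} \label{thm:main}
Let $n \geq 2$ and $G = GL_2(\Z/n\Z)$. If $n$ is even, then
\[ \pi_i\tmf(n)^{tG} \cong \pi_i(\tau_{\geq 0}\Tmf(n))^{tG} \cong \gamma_i(n) \]
for all $i \in \Z$. If $n$ is odd, then
\[ \pi_i(\tau_{\geq 0}\Tmf(n))^{tG} \cong \gamma_i(n) \oplus \begin{cases}
\Z/2, & i \equiv 1,2,5,6,10,17,18,22 \bmod 32, \\
0, & \text{otherwise,} \end{cases} \]
and
\[ \pi_i\tmf(n)^{tG} \cong \gamma_i(n) \oplus \begin{cases}
\hat{H}^{2-i}(G;V_n), & i \equiv 0,1,4,5,16,17 \bmod 32, \\
\hat{H}^{-i}(G;W_n) \oplus \Z/2, & i \equiv 2,6,10,18,22 \bmod 32, \\
\hat{H}^{-i}(G;W_n), & \text{otherwise.} \end{cases} \]
\end{thm}
\begin{proof}
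We localize at a prime $p \nmid n$, and we let $R$ be either model. For $p \geq 5$, Theorem \ref{thm:pullback} gives $R^{tG} \simeq (H\Lambda)^{tG}$ and we are done. So let $p \in \{2,3\}$.

The map $\tau_{[1,2]}R \ra C_n[2,2]$ induces a map
\[ \lambda \colon L = (\tau_{[1,2]}R)^{tG} \ra D. \]
We put $v_i = \pi_iL$, and we let $w_i$ be the $i$th homotopy group of the fiber of $\lambda$. For $R = \tau_{\geq 0}\Tmf(n)$ the map $\lambda$ is an equivalence. For $R = \tmf(n)$, the cofiber sequence $\Sigma^2HV_n \ra C_n[2,2] \ra \Sigma HW_n$ yields
\[ v_i = \hat{H}^{2-i}(G;V_n), \qquad w_i = \hat{H}^{-i}(G;W_n). \]
In both cases $v_i$ and $w_i$ are killed by $2$. By Corollary \ref{cor:univ} we have $v_i \cong w_i$ for $i \equiv 2,3 \bmod 4$, and there are exact sequences
\begin{equation} \label{eq:vw}
0 \ra w_{4j+1} \ra v_{4j+1} \xrightarrow{\lambda} \pi_{4j+1}D \ra w_{4j} \ra v_{4j} \ra 0.
\end{equation}
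In this notation the theorem says that $\pi_iR^{tG} \cong \gamma_i \oplus \delta_i$, where
\[ \delta_i = \begin{cases}
v_i, & i \in \{4j,4j+1\} \text{ with } \pi_{4j+1}T \neq 0, \\
w_i \oplus \pi_iT, & i \equiv 2 \bmod 4, \\
w_i, & \text{otherwise.} \end{cases} \]

\medskip
\emph{First case: $n$ is a prime power or $i \leq 0$.}
Write $\widetilde{P} = (\tau_{\leq 2}R)^{tG}$. By Lemma \ref{lem:lift}(1) we have $\pi_*\widetilde{P} \cong h_* \oplus v_*$.

If $n$ is a prime power or $j \leq 0$, then $\pi_{4j}\widetilde{P} \ra \pi_{4j}P$ is onto by Lemma \ref{lem:rho}. Multiples of $\eta$ map to zero in $h_*$, and $\pi_{4j+1}P = \eta \cdot \pi_{4j}P$. Hence $\lambda$ maps $v_{4j+1}$ onto $\pi_{4j+1}P$, and \eqref{eq:vw} gives $v_{4j} \cong w_{4j}$.

In particular, $\pi_{i+1}\widetilde{P} \ra \pi_{i+1}P$ is onto for the degrees $i$ under consideration. Theorem \ref{thm:pullback} now yields
\[ \pi_iR^{tG} \cong (h_i \oplus v_i) \times_{\pi_iP} \pi_iT. \]
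We evaluate this with Corollary \ref{cor:univ}.
\begin{itemize}
\item For $i \equiv 2,3 \bmod 4$ we have $\pi_iP = 0$, and we get $h_i \oplus w_i \oplus \pi_iT$.
\item For $i = 4j$ we get $\rho^{-1}(\pi_{4j}T) \oplus v_{4j}$. The first summand is $h_{4j}\langle e_n(j) \rangle$ by Lemma \ref{lem:rho}.
\item For $i = 4j+1$ with $\pi_iT \neq 0$ we have $\pi_iT \cong \pi_iP$, and we get $h_i \oplus v_i$.
\item For $i = 4j+1$ with $\pi_iT = 0$ we get the kernel of $h_i \oplus v_i \ra \pi_iP$. This map has a section with values in $v_i$, so its kernel is isomorphic to $h_i \oplus \ker\lambda = h_i \oplus w_i$.
\end{itemize}

\medskip
\emph{Second case: $n$ is not a prime power and $i \geq 1$.}
By Lemma \ref{lem:lift}(2) and Theorem \ref{thm:pullback}, the restriction of $\phi$ to $\tau_{\geq 3}Y^{tS}$ lifts to $R^{tG}$. Together with $h_1 = h_2 = 0$, this shows that $\pi_iR^{tG} \ra h_i$ is split surjective for all $i \geq 1$. Hence
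\begin{equation} \label{eq:split}
\pi_iR^{tG} \cong h_i \oplus \pi_iF, \qquad \text{where } F = (\tau_{\geq 1}R)^{tG}.
\end{equation}

Let $T^+$ be the fiber of $T \ra A$. Passing to fibers in Theorem \ref{thm:pullback} identifies $F$ with the pullback of $L \ra D \leftarrow T^+$. By Corollary \ref{cor:univ},
\[ \pi_{4j-1}T^+ \cong \Z_{(p)}/e_n(j), \qquad \pi_{4j}T^+ = 0, \qquad \pi_iT^+ \cong \pi_iT \ \text{ for } i \equiv 1,2 \bmod 4. \]
There are three possibilities.
\begin{itemize}
\item For $i \equiv 2,3 \bmod 4$ we have $\pi_iD = \pi_{i+1}D = 0$, so $\pi_iF \cong v_i \oplus \pi_iT^+ \cong w_i \oplus \pi_iT^+$.
\item If $\pi_{4j+1}T \neq 0$, then $\pi_{4j+1}T^+ \ra \pi_{4j+1}D$ is bijective. The Mayer-Vietoris sequence gives $\pi_iF \cong v_i$ for $i = 4j,4j+1$.
\item If $\pi_{4j+1}T = 0$, we use that $F \ra T^+$ has the same fiber as $\lambda$. The boundary map $\pi_{4j+2}T^+ \ra w_{4j+1}$ factors through $\pi_{4j+2}D = 0$. Hence $\pi_iF \cong w_i$ for $i = 4j,4j+1$.
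\end{itemize}
Inserting these groups into \eqref{eq:split} finishes the proof.
\end{proof}

\subsection{Examples}

For prime powers the contribution of weight one reduces to invariants and coinvariants.

\begin{cor} \label{cor:primepower}
Let $n$ be a power of an odd prime $q$, and let $G = GL_2(\Z/n\Z)$. Then
\[ \pi_i\tmf(n)^{tG} \cong \begin{cases}
\Z/\frac{q^2-1}{e_n(j)} \oplus (W_n)^G, & i = 4j, \\
(V_n)_G, & i = 4j-1, \\
\Z/2, & i \in J, \\
0, & \text{otherwise.} \end{cases} \]
\end{cor}
\begin{proof}
We use the notation of the previous proof at $p = 2$. By Lemma \ref{lem:zero}, the groups $v_i$ and $w_i$ are $4$-periodic. The norm of $G$ vanishes on $V_n$ and $W_n$, because $-1$ acts by $-1$. Thus $v_2 = (V_n)^G = 0$, $v_3 = (V_n)_G$ and $w_0 = (W_n)^G$.

As $\pi_2(\Sigma HW_n)^{hG} = 0$, the group $v_1 = H^1(G;V_n)$ injects into $\pi_1C_n[2,2]^{hG}$. By Proposition \ref{prop:level} the latter is $H^1(G_3;V_3) \cong \Z/2$. We saw that $\lambda$ is onto in degree one, so it is bijective there. Now \eqref{eq:vw} gives $v_1 \cong \Z/2$, $w_1 = 0$ and $v_0 \cong w_0$, and Theorem \ref{thm:main} applies.
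\end{proof}

For $n = 5$ we have $W_5 = 0$, and $\rho$ is bijective at both primes. Hence
\[ \tmf(5)^{tG_5} \simeq \tmf(3)^{tG_3} \times \tmf(2)^{tG_2}, \]
and the homotopy group in degree $4j$ is $\Z/\gcd(24,j)$.

\begin{cor}
The spectrum $\tmf(n)^{tG_n}$ is a generalized Eilenberg-MacLane spectrum if and only if $n$ is a power of two or a multiple of six.
\end{cor}
\begin{proof}
If $6 \mid n$, then Theorem \ref{thm:pullback} identifies it with $(H\Lambda_n)^{tG_n}$. If $n$ is a power of two, then only $p = 3$ contributes, and $\rho$ is bijective. So we get $\tmf(2)^{tG_2}$, and \cite[Theorem 3.13]{hr} applies.

On the homotopy groups of a generalized Eilenberg-MacLane spectrum, the positive stable stems act trivially. If $n$ is odd, then $\eta \cdot 1 \neq 0$, because this holds in $T$. In the remaining case $n$ is prime to three and not a prime power. At level two, $\alpha_1$ is detected in $\hat{H}^1(G_2;\pi_4\tmf(2))$ \cite{st}. This is the lowest row of the Tate spectral sequence for $T^+$, so the image of $\alpha_1 \in \pi_3\tau_{\geq 1}\SS_{(3)}$ in $\pi_3T^+$ is non-zero. The same then holds in $\pi_3F$, and \eqref{eq:split} gives $\alpha_1 \cdot 1 \neq 0$.
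\end{proof}

Finally we show that the terms of weight one in Theorem \ref{thm:main} are needed.

\begin{prop} \label{prop:class}
Let $q \equiv 7 \bmod 8$ be a prime, let $\chi$ be the Legendre symbol modulo $q$, and let $s$ be the dimension of the space of complex cusp forms of weight one for $\Gamma_0(q)$ with character $\chi$. Then for all $j \in \Z$,
\[ \dim_{\F_2}\pi_{4j-1}\tmf(q)^{tG_q} = s + \dim_{\F_2}(W_q)^{G_q} \geq \frac{h-1}{2}, \]
where $h$ is the class number of $\Q(\sqrt{-q})$.
\end{prop}
\begin{proof}
Write $G = G_q$ and $S = S_q$. Let $\OO$ be the valuation ring of a finite extension of $\Q_2$ that contains all $|S|$th roots of unity, and let $\F$ be its residue field. For a finitely generated $\OO[S]$-module $M$ we put
\[ \eu(M) = \sum_{i=0}^3 (-1)^{i+1}\,\frac{\mathrm{length}\,\hat{H}^i(S;M)}{\mathrm{length}\,\OO/2}. \]
By periodicity, $\eu$ is additive in short exact sequences.

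There is an exact sequence $0 \ra \F \ra P_3 \ra \dots \ra P_0 \ra \F \ra 0$ with projective $\F[S]$-modules $P_i$. The alternating sum of the $P_i$ vanishes in $K_0(\F[S])$, because the Cartan map is injective. So $\eu$ vanishes on $\F[S]$-modules, and hence on all modules of finite length. Therefore $\eu(M)$ depends only on the character of $M$. It is zero outside the principal block.

Take $M = V_q \otimes_{\Lambda_q} \OO$. Lemma \ref{lem:zero}(2) and the proof of Corollary \ref{cor:primepower} give
\begin{equation} \label{eq:euler}
\eu(M) = 1 + \dim_{\F_2}(V_q)_G - \dim_{\F_2}(W_q)^G.
\end{equation}
The character of $M$ is that of the complex modular forms of weight one for $\Gamma(q)$.

The principal $2$-block of $S$ contains two kinds of irreducible characters on which $-1$ acts by $-1$ \cite[Chapter 7]{bon}. The first kind are the two constituents of $\mathrm{Ind}_B^S\chi$, where $B$ is the Borel subgroup. The second kind are the cuspidal characters attached to characters $\psi$ of the non-split torus that have $2$-power order and satisfy $\psi(-1) = -1$. The order of such a $\psi$ is divisible by eight, because $8 \mid q+1$.

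We claim that the second kind does not occur in $M$. It does not occur in the Eisenstein series, as one sees from their constant terms. So it would come from a cuspidal automorphic representation of weight one that is unramified outside $q$ and supercuspidal of depth zero at $q$. Deligne and Serre \cite{ds} attach to it an irreducible two-dimensional Artin representation that is unramified outside $q$. By local-global compatibility \cite[\S 4]{gel}, the projective image of inertia at $q$ is cyclic of the same order as $\psi$.

The groups $A_4$, $\Sigma_4$ and $A_5$ have no element of order eight. So the projective image of the Artin representation is dihedral, and inertia at $q$ lies in its subgroup of rotations. That subgroup defines a quadratic field in which no prime ramifies, which is impossible. This proves the claim.

The group $B$ is the product of $\{\pm1\}$ and a group of odd order, so Shapiro's lemma gives $\eu(\mathrm{Ind}_B^S\chi) = 2$. The two constituents are conjugate under $G$, so each of them has $\eu = 1$. By Frobenius reciprocity, $\eu(M)$ is therefore the dimension of the space of all forms of weight one for $\Gamma_0(q)$ with character $\chi$.

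This space contains a single Eisenstein series up to scalars, so $\eu(M) = 1+s$. Now \eqref{eq:euler} and Corollary \ref{cor:primepower} give the equality. The theta series of the non-trivial characters of the class group provide $(h-1)/2$ linearly independent cusp forms \cite{serre}, and this gives the inequality.
\end{proof}

\begin{rem}
The field $\Q(\sqrt{-23})$ has class number three. Thus $\pi_{-1}\tmf(23)^{tG_{23}} \neq 0$, whereas $\pi_{-1}(\tau_{\geq 0}\Tmf(23))^{tG_{23}} = 0$ by Theorem \ref{thm:main}. The class numbers in Proposition \ref{prop:class} tend to infinity with $q$, so the difference between the two models is unbounded.
\end{rem}

\end{document}
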